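\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfn}{\mathfrak{n}}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The dual defect of a Schubert variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the projective dual of every Schubert variety of classical type, for every ample line bundle on the ambient flag variety, and of every cominuscule Schubert variety. This extends the classification of dual defective flag varieties by Knop and Menzel. We first show, in all Lie types, that the problem reduces to maximal parabolic subgroups. In the classical types the defect is then read off from the diagram of the Schubert variety, using a short list of subdiagrams.
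\end{abstract}

\maketitle

\section{Introduction}

The dual of a complex projective variety $X\subseteq\PP(V)$ is the closure $X^\vee\subseteq\PP(V^*)$ of the set of hyperplanes tangent to $X$ at a smooth point. It is usually a hypersurface, and its equation is then the discriminant of $X$. The exceptions are measured by the \textbf{dual defect} $\df X:=\codim X^\vee-1$. Deciding which members of a family have positive defect is therefore the first problem in the study of their discriminants. It has been solved for Segre products \cite{GKZ94}, for flag varieties \cite{KM87,Sn93}, and for toric varieties \cite{DR06,FI21}. For Schubert varieties it has, to our knowledge, remained open even in the Grassmannian.

We solve this problem for all Schubert varieties in the flag varieties $G/P$ of classical groups, with any ample line bundle on $G/P$, and for all Schubert varieties in the two exceptional cominuscule spaces. The answer is simplest in the Pl\"ucker embedding of the Grassmannian. Up to transposition, the Schubert variety of dimension $|\nu|$ indexed by a partition $\nu$ has positive defect exactly when
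\begin{itemize}
\item $2\nu_1>|\nu|$, with defect $2\nu_1-|\nu|$,
\item $\nu=(b,b)$ with $b\geq3$ odd, with defect $2$, or
\item $\nu=(b,b,1)$ with $b\geq 3$ odd, with defect $1$.
\end{itemize}
The orthogonal and symplectic Grassmannians contribute further infinite families, and the spinor varieties also contribute sporadic examples. Our reduction to maximal parabolic subgroups is valid in every type. What we leave undetermined is a finite problem, namely the defects of the Schubert varieties in the non-cominuscule Grassmannians of the exceptional groups.

In \cite{Ei86}, Ein shows that a smooth variety of positive defect is covered by a large family of lines. Beltrametti, Fania and Sommese \cite{BFS92} compute its defect from a general fiber of the nef value morphism, and Snow \cite{Sn93} uses nef values to recover the theorem of Knop and Menzel; see \cite{Te01} for a survey. These arguments require smoothness, which most Schubert varieties lack. We work instead with the second fundamental form at a single smooth point, following Griffiths and Harris \cite{GH79}, and prove substitutes for the results of \cite{Ei86} and \cite{BFS92} by linear algebra. (Chaput \cite{Ch07} studies a different duality for Schubert varieties, in which the dual lies in another flag variety.)

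In principle, the defect of a given variety can be extracted from its Chern--Mather class, by finding which of its polar degrees vanish \cite{Pi88,Ho88}. These classes have been computed by Jones \cite{Jo10} for Grassmannian Schubert varieties and by Mihalcea and Singh \cite{MS20} for cominuscule ones. The polar degrees are then given by alternating sums, whose vanishing is hard to predict. We do not use these formulas, but we do use a fact that underlies both \cite{MS20} and the computation of the Nash blow-up by Richmond, Slofstra and Woo \cite{RSW20}: the tangent space to a Schubert cell is stable under a Borel subgroup of the Levi factor. In our setting it forces the directions of the contact loci to form the closure of one orbit of that group.

The paper is organized in three further sections. Section \ref{S:quadrics} translates the problem into one about linear systems of quadrics and reduces it to maximal parabolic subgroups. Section \ref{S:classical} states and proves the formula for the classical Grassmannians. Section \ref{S:exceptional} treats the Cayley plane and the Freudenthal variety.

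\section{Detecting dual defects}\label{S:quadrics}

Let $X\subseteq\PP(V)$ be an irreducible variety and let $z\in X$ be a general point. A linear form that vanishes on the embedded tangent space at $z$ restricts to a function on $X$ with a critical point at $z$. The Hessians of these functions make up a linear system of quadrics on $T_zX$, the \textbf{second fundamental form}. The defect $\df X$ is the corank of a general member of this system \cite[Section 3]{GH79}. In particular it does not change when $V$ is enlarged. We give the empty set dimension $-1$, so that $\df\PP^n=n$.

\subsection{The second fundamental form of a Schubert variety}

Let $G$ be a simply connected semisimple complex group with maximal torus and Borel subgroup $T\subset B$, roots $R$, simple roots $\Delta$ and Weyl group $W$. Let $V$ be the irreducible module with highest weight $\lambda$ and highest weight vector $v$, and let $P$ be the stabilizer of $[v]$, so that $G/P\subseteq\PP(V)$. Let $L\supseteq T$ be the Levi factor of $P$, with roots $R_L$, and put $B_L:=B\cap L$. We identify the tangent space of $G/P$ at $[v]$ with
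$$\mfn:=\bigoplus_{\alpha\in R^+\setminus R_L}\mfg_{-\alpha}.$$
For a minimal coset representative $w\in W^P$, let $X_w:=\overline{BwP}/P$. The point $[v]$ lies in the open cell of $w^{-1}X_w$, and the tangent space there is
$$E_w:=\mfn\cap\Lie(w^{-1}Bw).$$
This is a Lie subalgebra of $\mfn$ of dimension $\ell(w)$. As in the proof of \cite[Theorem 2.1]{RSW20}, the inclusion $B_L\subseteq w^{-1}Bw$ shows that $E_w$ is $B_L$-stable.

We use two results on equations \cite{Ra87}, \cite[Section 3.5]{BK05}. The ideal of $G/P$ is generated by quadrics, and $X_w$ is the scheme-theoretic intersection of $G/P$ with the linear span of $X_w$. Let $\cQ$ be the $L$-stable space of symmetric bilinear forms
$$(x,y)\longmapsto f(xv,yv)$$
on $\mfn$, where $f$ runs over the polarizations of the quadrics containing $G/P$. For a subspace $E\subseteq\mfn$, let $\delta(E)$ be the corank of $q|_E$ for general $q\in\cQ$, and put
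$$c(E):=\dim E+\delta(E).$$
Passing to a hyperplane changes the corank of a form by at most one. Hence
\begin{equation}\label{Eq:monotone}
c(E')\leq c(E)\quad\text{whenever } E'\subseteq E.
\end{equation}

\begin{proposition}\label{P:hessian}
The system $\cQ$ is the second fundamental form of $G/P$, and $\df X_w=\delta(E_w)$.
\end{proposition}

\begin{proof}
The linear forms vanishing on the affine tangent space $\widehat T$ of $G/P$ at $v$ are the forms $f(v,\cdot)$. Differentiating $f(z,z)=0$ twice shows that the Hessian of $f(v,\cdot)$ is $-f(xv,yv)$. This proves the first claim.

Let $V_w$ be the span of $w^{-1}X_w$. The affine tangent space of $w^{-1}X_w$ at $v$ is $V_w\cap\widehat T$. A linear form on $V_w$ that vanishes on it therefore extends to a form on $V$ that vanishes on $\widehat T$. So the second fundamental form of $w^{-1}X_w$ at $[v]$ is $\cQ|_{E_w}$. The point $[v]$ is general, since it lies in the open orbit of $w^{-1}Bw$.
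\end{proof}

We will use the homogeneous case in the following form.

\begin{theorem}[Knop--Menzel \cite{KM87}]\label{T:KM}
Let $\lambda$ be a fundamental weight. Then $\df G/P=0$ unless $G/P$ is isomorphic to $\PP^n$, to $\Gr(2,2n+1)$, or to the spinor variety of dimension $10$. These have defects $n$, $2$ and $4$ respectively.
\end{theorem}

\subsection{The cone of kernels}

Suppose $\delta(E)>0$. Over the open set of those $q\in\cQ$ for which $q|_E$ has corank $\delta(E)$, the kernels form a vector bundle
$$\cK:=\{(q,x)\mid x\in\ker(q|_E)\}.$$
The closure of its image in $E$ is an irreducible cone $C(E)$, which we call the \textbf{cone of kernels}. For $x\in E$, put
$$H_x:=\{y\in E\mid q(x,y)=0\text{ for all }q\in\cQ\}.$$
A subspace is \textbf{null} if every form in $\cQ$ restricts to zero on it. Part (2) of the next lemma takes the place of Ein's count of the lines through a general point.

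\begin{lemma}\label{L:cone}
Suppose $\delta(E)>0$. Let $x$ be a general point of $C:=C(E)$, let $\tau:=T_xC$, and let $H:=H_x$.
\begin{enumerate}
\item Every quadric in $\cQ$ vanishes on $C$, and $x\in\tau\subseteq H$.
\item We have $\delta(E)=\dim C-\dim E/H$. Equivalently, $c(E)=\dim C+\dim H$.
\item If $E'$ is a subspace with $C\subseteq E'\subseteq E$, then $\delta(E')>0$ and $C\subseteq C(E')$. Moreover $c(E')\geq\dim C+\dim(H\cap E')$.
\item If $H=M_1+M_2$ with $M_1$ and $M_2$ null, then
$$c(E)=2\dim(\tau+M_1)=2\dim(\tau+M_2).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $(q,x)\in\cK$ at which $\cK\to C$ is a submersion. A tangent vector $(q',x')$ to $\cK$ at this point satisfies
\begin{equation}\label{Eq:tangent}
q'(x,y)+q(x',y)=0\quad\text{for all }y\in E.
\end{equation}
Every $q'\in\cQ$ occurs in such a vector, and so does every $x'\in\tau$. Taking $y=x$ gives $q'(x,x)=0$. Thus $\cQ$ vanishes on $C$, and differentiating gives $\tau\subseteq H$. As $C$ is a cone, $x\in\tau$. This proves (1).

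The fiber of $\cK$ over $x$ is a nonempty open subset of $\{q\in\cQ\mid q(x,E)=0\}$, a subspace of codimension $\dim E/H$. Since $\dim\cK=\dim\cQ+\delta(E)$, this proves (2).

In (3), we have $\ker(q|_E)\subseteq\ker(q|_{E'})$ for general $q$, which gives the first assertion. The pairs $(q,x)$ with $q(x,E')=0$ form a vector bundle over a dense open subset of $C$. This bundle contains a dense open subset of $\cK$, so it dominates $\cQ$. Its fiber over a general $q\in\cQ$ has dimension $\dim C-\dim E'/(H\cap E')$ and lies in $\ker(q|_{E'})$. This gives the second assertion.

Finally, taking $y\in H$ in \eqref{Eq:tangent} gives $q(\tau,H)=0$. So $\tau+M_1$ and $\tau+M_2$ are isotropic for $q$, and each has dimension at most $c(E)/2$. The sum of their dimensions is at least $\dim\tau+\dim H=c(E)$. This proves (4).
\end{proof}

If $E$ is $B_L$-stable, then so is $C(E)$. If moreover $C(E)$ has a dense $B_L$-orbit, then Lemma \ref{L:cone} holds at every point $x$ of that orbit.

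\subsection{Reduction to maximal parabolic subgroups}

For $\alpha\in\Delta\setminus R_L$, let $P_\alpha$ be the parabolic subgroup generated by $P$ and the reflection $s_\alpha$. Write $w=w'w_\alpha$ with $w'\in W^{P_\alpha}$ and $w_\alpha\in W_{P_\alpha}$. Then $E_{w_\alpha}=E_w\cap\Lie P_\alpha$, and $X_{w_\alpha}$ is a Schubert variety in $P_\alpha/P$. The latter is the quotient of a simple group by a maximal parabolic subgroup. It is embedded by a fundamental weight exactly when $\langle\lambda,\alpha^\vee\rangle=1$.

\begin{theorem}\label{T:reduction}
For every semisimple $G$, every dominant $\lambda$ and every $w\in W^P$, the defect $\df X_w$ is the largest of $0$ and the numbers
$$\df X_{w_\alpha}-\bigl(\ell(w)-\ell(w_\alpha)\bigr),\qquad \alpha\in\Delta,\quad\langle\lambda,\alpha^\vee\rangle=1.$$
\end{theorem}

\begin{proof}
Each of these numbers is a lower bound by \eqref{Eq:monotone}. Suppose that $\delta(E_w)>0$, and apply Lemma \ref{L:cone} to $E_w$. By part (1), every quadric containing $G/P$ vanishes on the line $\Lambda$ spanned by $v$ and $xv$. Hence $\Lambda\subseteq G/P$. The fundamental weights $\omega_\beta$ with $\beta\notin R_L$ have nonnegative degree on $\Lambda$, and $\lambda$ has degree one. So exactly one of them, say $\omega_\alpha$, has nonzero degree, and $\langle\lambda,\alpha^\vee\rangle=1$. The projection $\pi:G/P\to G/P_\alpha$ then contracts $\Lambda$. Since $C$ is irreducible, $\alpha$ is the same for all general $x$.

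Let $y\in H$. Then $f(v,yv)=f(xv,yv)=0$ for every quadric $f$ containing $G/P$. Thus the vector $yv$ lies in the affine tangent space of $G/P$ at every point of $\Lambda$, and it defines a section of $T_{G/P}(-1)|_\Lambda$. The image of this section under $d\pi$ is a section of a sum of copies of $\mathcal O_\Lambda(-1)$, so it is zero. Therefore $y\in\Lie P_\alpha$.

We have shown that $H\subseteq E_{w_\alpha}$. Since $x\in H$, also $C\subseteq E_{w_\alpha}$. Parts (2) and (3) of the lemma now give $c(E_w)=\dim C+\dim H\leq c(E_{w_\alpha})$, as required.
\end{proof}

For instance, the only Schubert varieties of positive defect in a complete flag variety are lines. If the simple factors of $G$ are classical, then each $P_\alpha/P$ is one of the varieties treated in the next section.

\section{Cores in classical Grassmannians}\label{S:classical}

From now on $G$ is simple and $\lambda$ is fundamental. For classical $G$, the variety $G/P$ is an ordinary, symplectic or orthogonal Grassmannian, or a spinor variety. The spinor varieties of types $B_{k-1}$ and $D_k$ are isomorphic and have the same Schubert varieties \cite[p.~68]{FP98}, so we only consider the one of type $D_k$ and call it $\mathbb S_k$.

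\subsection{Shapes and cores}

Let $A$ and $U$ be vector spaces of dimensions $k$ and $m$. The tangent spaces are as follows, where $U$ carries a nondegenerate symplectic or symmetric form in the second and third rows.
$$
\begin{array}{|l|l|}
\hline
G/P&\mfn\\ \hline
\Gr(k,k+m)&A\otimes U\\
\IG(k,2k+m),\ m\geq0\text{ even}&(A\otimes U)\oplus S^2A\\
\OG(k,2k+m),\ m\geq3&(A\otimes U)\oplus\wedge^2A\\
\mathbb S_k&\wedge^2A\\ \hline
\end{array}
$$
The group $B_L$ acts through Borel subgroups of $GL(A)$ and of $GL(U)$, $Sp(U)$ or $SO(U)$.

In the first three rows we view $\mfn$ as a space of matrices $(y,z)\in A\otimes(U\oplus A)$. The Pl\"ucker coordinates on the open cell are the minors of $(y,z+\frac12\langle y,y\rangle)$. Here $\langle y,y\rangle\in A\otimes A$ is obtained by contracting with the form on $U$, and the second block is absent for $\Gr$. So $\cQ$ is spanned by the $2\times2$ minors of $(y,z)$ and the entries of $\langle y,y\rangle$. For $\IG$ these entries are themselves combinations of minors. For $\mathbb S_k$, the system $\cQ$ consists of the forms $\xi(x\wedge y)$ with $\xi\in\wedge^4A^*$ \cite[Section 3]{LM03}.

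Choose a weight basis $a_1,\dots,a_k$ of $A$ such that each $A_i:=\langle a_1,\dots,a_i\rangle$ is $B_L$-stable. Let $U_j\subseteq U$ be the $B_L$-stable subspace of dimension $j$. For $\OG$ with $2j=m$ there are two such subspaces, and $U_j$ may denote either one. For $\OG$, the space $U_j$ is isotropic if $2j\leq m$ and has radical $U_{m-j}$ otherwise.

Since $E_w$ is $B_L$-stable, it is described by partitions. We have
$$E_w\cap(A\otimes U)=\bigoplus_i a_i\otimes U^i$$
for $B_L$-stable subspaces $U^1\supseteq U^2\supseteq\cdots$, and we put $\nu_i:=\dim U^i$. We define the \textbf{shape} of $w$ as follows.
\begin{itemize}
\item For $\Gr$ and $\OG$ the shape is $\nu$.
\item For $\IG$, the space $E_w\cap S^2A$ is spanned by the $a_ia_j$ with $i\leq j<i+\mu_i$, for a strict partition $\mu$. The shape is the pair $(\nu;\mu)$.
\item For $\mathbb S_k$, the space $E_w$ is spanned by the $a_i\wedge a_j$ with $i<j\leq i+\mu_i$, for a strict partition $\mu$. The shape is $\mu$.
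\end{itemize}
The shape has $\ell(w)$ boxes, except for $\OG$, where $\ell(w)=|\nu|+\dim(E_w\cap\wedge^2A)$.

A \textbf{core} is a shape $\kappa$ from the following table. For $\IG$, an entry without a semicolon has $\mu=\emptyset$. The \textbf{weight} of a core is $|\kappa|+\epsilon(\kappa)$, where $|\kappa|$ is its number of boxes.
$$
\begin{array}{|c|l|l|c|}
\hline
G/P&\text{core }\kappa&\text{conditions}&\epsilon(\kappa)\\ \hline
\Gr\text{ and }\IG&(b),\ (1^b)&&b\\
&(b,b),\ (2^b)&b\text{ odd}&2\\ \hline
\IG&(b;1)&b\geq0&b+1\\
&(b;e)&b\geq0,\ e\geq1&1\\
&(b,b;2)&b\text{ even}&1\\
&(b,b;2,1)&b\text{ odd}&1\\ \hline
\OG&(b)&&\min(b,m-b)\\
&(1^b)&&b\\
&(b,1^e)&1\leq b<m,\ e\geq 0&1\\
&(b,b)&b\text{ odd},\ 2b\leq m&2\\
&(2^b)&b\text{ odd},\ m\geq4&2\\
&(m-b,b)&b\text{ odd},\ 2b<m&1\\ \hline
\mathbb S_k&(b)&&b\\
&(b+1,b)&b\text{ odd}&3\\
&(4,3,2)&&3\\
&(4,3,2,1)&&4\\
&(5,4,3)&&2\\ \hline
\end{array}
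$$

Together with Theorem \ref{T:reduction}, the next theorem gives the defect of every Schubert variety of classical type.

\begin{theorem}\label{T:main}
Let $X_w$ be a Schubert variety in an ordinary, symplectic or orthogonal Grassmannian or in a spinor variety. Then $\df X_w$ is the largest of $0$ and the numbers
$$|\kappa|+\epsilon(\kappa)-\ell(w),$$
where $\kappa$ runs over the cores contained in the shape of $w$.
\end{theorem}

\begin{example}
In $\mathbb S_6$, the shape $(5,3,2,1)$ has $11$ boxes. The heaviest core it contains is $(4,3,2,1)$, of weight $14$, so its defect is $3$. The shape $(5,4,1)$ has $10$ boxes, and its heaviest cores $(5)$ and $(4,3)$ have weight $10$. So the dual of this Schubert variety is a hypersurface.

In $\IG(2,m+4)$, the shape $(m-1,m-1;2,1)$ gives a general hyperplane section of $\Gr(2,m+3)$, and we recover its classical defect $1$.
\end{example}

For $\Gr$, Theorem \ref{T:main} is the list given in the introduction. For the Lagrangian Grassmannian we have $m=0$, and the theorem says that the defect is $1$ if $\mu$ has exactly one row and is $0$ otherwise. It also shows that a large defect always comes from linear spaces.

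\begin{corollary}
Let $G$ be classical, let $\lambda$ be any dominant weight, and suppose $\df X_w\geq5$. Then $X_w$ is covered by linear spaces of dimension $\lfloor(\dim X_w+\df X_w)/2\rfloor$. In types $A$ and $C$ it suffices that $\df X_w\geq3$.
\end{corollary}

\begin{proof}
By Theorems \ref{T:reduction} and \ref{T:main}, $c(E_w)$ is the weight of a core $\kappa$ in the shape of some $w_\alpha$, and $\epsilon(\kappa)\geq\df X_w$. So $\kappa$ is $(b)$, $(1^b)$ or $(b;1)$. In each case the corresponding subspace of $E_w$ contains a null subspace $M$ of dimension $\lfloor c(E_w)/2\rfloor$. The linear space $\PP(\C v+Mv)$ lies in $G/P$ and in the span of $w^{-1}X_w$, hence in $w^{-1}X_w$. Its translates and their limits cover $X_w$.
\end{proof}

Put $E:=E_w$. A core $\kappa$ contained in the shape of $w$ determines a subspace $E_\kappa\subseteq E$ of dimension $|\kappa|$. (For $\OG$ we take $E_\kappa\subseteq A\otimes U$, choosing $U_{m/2}$ so that the rows are nested and lie in $E$.) By Proposition \ref{P:hessian} and \eqref{Eq:monotone}, Theorem \ref{T:main} follows from two statements:
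\begin{itemize}
\item[(A)] $\delta(E_\kappa)\geq\epsilon(\kappa)$ for every core $\kappa$.
\item[(B)] If $\delta(E)>0$, then the shape of $w$ contains a core of weight at least $c(E)$.
\end{itemize}

\subsection{Proof of Theorem \ref{T:main} for $\Gr$, $\IG$ and $\OG$}

On matrices $a_1\otimes r_1+a_2\otimes r_2$ with two rows, the linear combinations of $2\times2$ minors are the quadrics
\begin{equation}\label{Eq:tworow}
\omega(r_1,r_2),\qquad\omega\in\wedge^2(U\oplus A)^*.
\end{equation}

\begin{proof}[Proof of (A)]
The spaces of shapes $(b)$, $(1^b)$ and $(b;1)$ are null, except for $(b)$ in $\OG$. There $\cQ$ restricts to the multiples of the form on $U_b$, which has corank $\min(b,m-b)$. For $(b,1^e)$ the line $a_1\otimes U_1$ lies in the kernel of every form, and for $(b;e)$ so does the vector $a_1^2$.

The other cases use \eqref{Eq:tworow} and the fact that a skew form on a space of odd dimension is degenerate. For $(b,b)$, a vector $y$ in the radical of $\omega|_{U_b}$ gives the kernel $A_2\otimes y$. The core $(2^b)$ is the transpose of this. The space of shape $(b,b;2,1)$ is a hyperplane in $A_2\otimes(U_b\oplus A_2)$, on which the corank is at least $2$ for the same reason.

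For $(m-b,b)$ and $(b,b;2)$, the second rows $r_2$ range over $U_b$ and over $U_b\oplus\C a_1$ respectively. Both spaces have odd dimension. If $y$ is in the radical of $\omega$ on this space, then $a_1\otimes y\in E_\kappa$ is in the kernel of \eqref{Eq:tworow}. In the orthogonal case $y$ is orthogonal to $U_{m-b}$, so $a_1\otimes y$ is also in the kernel of the remaining generators of $\cQ$.
\end{proof}

\begin{proof}[Proof of (B)]
We use the notation of Lemma \ref{L:cone}, and (1)--(4) refer to its parts. By (1), the matrix $x$ has rank one. For $\OG$, its skew block therefore vanishes, and $x=a\otimes u$ with $u$ isotropic. For $\IG$, we have $x=a\otimes(u+\theta a)$ with $\theta\in\C$. By the Bruhat decompositions of projective spaces and quadrics, $B_L$ has finitely many orbits on such matrices. So $C$ has a dense orbit, and we may take
$$x=a_i\otimes(u+\theta a_i),\qquad\theta\in\{0,1\}.$$
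Here $\theta=0$ except possibly for $\IG$, and $u$ is either a weight vector or, if $\theta=1$, possibly zero. Let $U_j$ be the span of the $B_L$-orbit of $u$, and let $F\subseteq E$ be the span of $C$. Polarizing the minors gives
\begin{equation}\label{Eq:H}
H=E\cap\bigl(A\otimes(u+\theta a_i)+a_i\otimes(U\oplus A)\bigr),
\end{equation}
where for $\OG$ the additional quadrics replace $U$ by $u^\perp$.

Suppose first that $\theta=0$. Then $F=A_i\otimes U_j$ and $H=M_1+M_2$, where $M_1$ is the part of $H$ in row $i$ and $M_2$ is its part in the column of $u$. Explicitly, $M_2=A_p\otimes u$, where $p\geq i$ is maximal with $u\in U^p$, and
$$M_1=\begin{cases}
a_i\otimes U^i&\text{for }\Gr,\\
(a_i\otimes U^i)\oplus(E\cap\C a_i^2)&\text{for }\IG,\\
a_i\otimes(U^i\cap u^\perp)&\text{for }\OG.
\end{cases}$$
The space $M_2$ is always null, and $M_1$ is null except possibly for $\OG$.

We claim that for $\OG$ the space $U_j$ is isotropic. If it is not, then $j\geq3$, the orbit of $[u]$ is dense in the quadric of $\PP(U_j)$, and $u$ is not in the radical of $U_j$. Hence $\dim C=\dim(H\cap F)=i+j-2$, and (2) gives
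$$0<\delta(E)\leq2(i+j-2)-ij=-(i-2)(j-2).$$
So $i=1$. But then $C(F)$ is $a_1$ tensored with the radical of $U_j$, which does not contain $x$. This contradicts (3) and proves the claim.

In all three types, $C$ is now the cone of matrices of rank at most one in $F$, so $\dim C=i+j-1$. Also $\cQ|_F$ is the second fundamental form of $\Gr(i,i+j)$. By (3) and Theorem \ref{T:KM},
$$i=1,\quad\text{or}\quad j=1,\quad\text{or}\quad\{i,j\}=\{2,b\}\text{ with }b\geq3\text{ odd}.$$

\emph{Case 1: $\theta=0$ and $M_1$ is null.} We apply (4). If $i=1$, then $\tau\subseteq M_1$, so $c(E)=2\dim M_1$. This is at most the weight of the core $(\nu_1)$, or of $(\nu_1;1)$ if $a_1^2\in E$. If $j=1$, then $\tau\subseteq M_2$, so $c(E)=2p$ is the weight of $(1^p)$.

Now let $\{i,j\}=\{2,b\}$. By (4) we have $c(E)=2(b+1+t)$, where
$$t=p-i=\dim M_1-j.$$
Since $\dim C=b+1$ and $\dim F/(F\cap H)=b-1$, part (2) shows that $\dim E/(F+H)\leq1$. Suppose $t>0$. If $j=b$, then $a_{i+1}\otimes U_j$ contributes $b-1\geq2$ to this dimension. If $i=b$, then either $U^i\neq U_j$ or $a_i^2\in E$. In the first event $A_{i-1}\otimes U^i$ contributes at least $b-1$, and in the second $a_1^2$ and $a_1a_2$ contribute $2$. All of these are impossible, so $t=0$. Thus $c(E)=2b+2$ is the weight of the core $(b,b)$ or $(2^b)$ given by $F$.

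\emph{Case 2: $\theta=0$ and $M_1$ is not null.} Then $G/P=\OG$ and $U^i$ is not isotropic, so $\nu_i>j$. Suppose $i\geq2$. Since $E$ is a Lie algebra, it contains $[a_1\otimes U^i,a_2\otimes U^i]=\C\,a_1\wedge a_2$. Counting this line and the rows before the $i$-th, we get
$$\dim E/H\geq(i-1)j+1=\dim C+(i-2)(j-1),$$
which contradicts (2). Hence $i=1$.

Applying (3) to $a_1\otimes U^1$ shows that $U_j$ lies in the radical of $U^1$. So $j\leq m-\nu_1$ and $M_1=a_1\otimes U^1$, and (2) gives
$$c(E)=j+\nu_1+p-1.$$
If $j=1$, this is the weight of $(\nu_1,1^{p-1})$. If $j\geq2$, then $0<\delta(E)\leq j-(p-1)(j-1)$ forces $p\leq2$. In that case $c(E)\leq m$, which is the weight of $(\nu_1)$, unless $p=2$ and $j=m-\nu_1$. In this last situation, (3) and Theorem \ref{T:KM} applied to $A_2\otimes U_j$ show that $j$ is odd. Then $c(E)=m+1$ is the weight of $(m-j,j)$.

\emph{Case 3: $\theta=1$.} Then $G/P=\IG$, and we have $F=(A_i\otimes U_j)\oplus S^2A_i$ and $\dim C=i+j$. By \eqref{Eq:H} and the symmetry of the second block, $H$ consists of those matrices
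$$h(a',u'):=a'\otimes u+a_i\otimes u'+a'\otimes a_i+a_i\otimes a',\qquad(a',u')\in A\oplus U,$$
that lie in $E$. The map $h$ is injective, and $\dim(H\cap F)=i+j$. So (2) gives
\begin{equation}\label{Eq:sp}
\delta(E)=2(i+j)-ij-\binom{i+1}{2}-\dim E/(F+H).
\end{equation}
The right side is not positive if $i\geq3$.

Let $i=2$. Then \eqref{Eq:sp} forces $\delta(E)=1$ and $E=F+H$. A $B_L$-stable space strictly containing $F$ contains $a_1\otimes U_{j+1}$, $a_3\otimes U_1$ or $a_1a_3$. The formula for $h$ shows that none of these lies in $F+H$. Hence $E=F$. If $j$ were even, $\cQ|_F$ would be the second fundamental form of $\IG(2,j+4)$, which has defect $0$ by Theorem \ref{T:KM}. So $j$ is odd, and $c(E)$ is the weight of $(j,j;2,1)$.

Let $i=1$, and let $p$ be maximal such that $a_1a_p\in E$ and $u\in U^p$. Then $H=h(A_p\oplus U^1)$, so
$$c(E)=j+1+\nu_1+p.$$
If $j=0$, this is the weight of $(\nu_1;p)$. If $j\geq1$, then $E$ contains the space of shape $(\nu_1,j^{p-1};p)$, in which $H$ has codimension $(p-1)j$. So $0<\delta(E)\leq j+1-(p-1)j$, and $p\leq2$. Then $c(E)\leq2\nu_1+2$, which is the weight of $(\nu_1;1)$, unless $p=2$ and $\nu_1=j$.

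In this last situation $E$ contains the space of shape $(j,j;2)$, whose second rows fill $U_j\oplus\C a_1$. A general form has a nonzero kernel vector in $C=a_1\otimes(U_j\oplus\C a_1)$. By \eqref{Eq:tworow}, a general skew form on $U_j\oplus\C a_1$ is therefore degenerate. So $j$ is even, and $c(E)=2j+3$ is the weight of $(j,j;2)$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main} for spinor varieties}

For $i<j$, put $F_{i,j}:=A_i\wedge A_j$. This space has shape $(j-1,j-2,\dots,j-i)$. We first compute $\delta$ for some of these spaces, using the following elementary fact. If $q$ is a nondegenerate symmetric form on a space containing $E$, and $E^\circ$ is the annihilator of $E$ in the dual space, then
\begin{equation}\label{Eq:inverse}
\operatorname{corank}(q|_E)=\operatorname{corank}(q^{-1}|_{E^\circ}).
\end{equation}
Indeed, both kernels are identified with the intersection of $E$ and its $q$-orthogonal.

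\begin{lemma}\label{L:spin}
\leavevmode
\begin{enumerate}
\item If $j$ is odd, then $\delta(F_{2,j})=3$. If $j$ is even, then $C(F_{2,j})=\C\,a_1\wedge a_2$.
\item We have $\delta(F_{4,5})=4$, $\delta(F_{3,5})\geq3$ and $\delta(F_{3,6})=2$.
\item We have $\delta=0$ for $F_{3,4}$, $F_{4,6}$, $F_{5,6}$, $F_{3,7}$ and $F_{6,7}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $F_{2,j}$ is the sum of $\C\,a_1\wedge a_2$ and $A_2\otimes\langle a_3,\dots,a_j\rangle$. The first summand lies in the kernel of every form, and on the second $\cQ$ consists of the combinations of $2\times2$ minors. So (1) follows from \eqref{Eq:tworow}. The space $F_{j-1,j}$ is the tangent space of $\mathbb S_j$, which is covered by Theorem \ref{T:KM}, and $F_{3,5}$ is a hyperplane in $F_{4,5}$. This leaves $F_{3,6}$, $F_{4,6}$ and $F_{3,7}$.

A general form on $\wedge^2A_6$ is $q(x,y)=\sigma\wedge x\wedge y$, where $\sigma=f_1\wedge f_2+f_3\wedge f_4+f_5\wedge f_6$ in a suitable basis. The inverse form is invariant under the symplectic group of $\sigma$. As $\wedge^2A_6^*$ is the sum of two nonisomorphic simple modules for this group, we can write
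$$q^{-1}(\eta,\eta)=s\langle\sigma,\eta\rangle^2+s'\langle\sigma\wedge\sigma,\eta\wedge\eta\rangle.$$
The three terms of $\sigma$ are $q$-orthogonal to all other $f_r\wedge f_{r'}$. On their span, $q$ has matrix $J-I$, where $J$ is the $3\times3$ matrix of ones. The inverse of this matrix is $\frac12J-I$, so $s=-\frac12$. For $i=3,4$, the annihilator of $F_{i,6}$ is $\wedge^2(A_6/A_i)^*$, and all of its elements satisfy $\eta\wedge\eta=0$. So $q^{-1}$ has rank one on it. By \eqref{Eq:inverse}, $\delta(F_{3,6})=2$ and $\delta(F_{4,6})=0$.

For $F_{3,7}$ it suffices to find one nondegenerate form. Declare $a_1,\dots,a_7$ orthonormal, and let $\xi$ be the standard $G_2$-invariant $4$-form. It has only seven terms, so we may order the basis so that $\xi(a_4\wedge a_5\wedge a_6\wedge a_7)=0$. For a suitable choice of the sign of $\xi$, the form $q(x,y)=\xi(x\wedge y)$, viewed as a real symmetric operator on $\wedge^2A_7$, has eigenvalues $2$ and $-1$ \cite[Section 2]{Br06}. Hence $q^{-1}=\frac12(q-1)$. The annihilator of $F_{3,7}$ is $\wedge^2\langle a_4,\dots,a_7\rangle$. The form $q$ vanishes on this space, so $q^{-1}$ is nondegenerate on it. Now apply \eqref{Eq:inverse}.
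\end{proof}

\begin{proof}[Proof of (A) and (B)]
The space of shape $(b)$ is null, and the other cores are $F_{2,b+2}$, $F_{3,5}$, $F_{4,5}$ and $F_{3,6}$. So (A) follows from Lemma \ref{L:spin}.

For (B), Lemma \ref{L:cone}(1) gives $x\wedge x=0$. Thus $C$ is the cone over a Schubert variety of $\Gr(2,A)$, and we may take $x=a_i\wedge a_j$ with $i<j$. Then $C$ spans $F_{i,j}$, and $\tau=a_i\wedge A_j+A_i\wedge a_j$ has dimension $i+j-2$. Moreover $H=M_1+M_2$ for the null spaces
$$M_1:=E\cap(a_i\wedge A),\qquad M_2:=E\cap(a_j\wedge A).$$
If $i=1$, then $\tau\subseteq M_1$, and Lemma \ref{L:cone}(4) shows that $c(E)=2\mu_1$ is the weight of $(\mu_1)$.

Let $i\geq2$. Counting the basis vectors of $F_{i,j}$ that involve neither $a_i$ nor $a_j$, we obtain from Lemma \ref{L:cone}(2) that
\begin{equation}\label{Eq:spin}
\delta(E)=2i-1-\binom{i-1}{2}-(i-2)(j-i-1)-\dim E/(F_{i,j}+H).
\end{equation}
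This can be positive only if $i=2$, or $i=3$ and $j\leq7$, or $(i,j)$ is one of $(4,5)$, $(4,6)$, $(5,6)$ and $(6,7)$. By Lemma \ref{L:cone}(3), $\delta(F_{i,j})>0$ and $x\in C(F_{i,j})$. So Lemma \ref{L:spin} leaves only $(2,j)$ with $j$ odd, $(3,5)$, $(4,5)$ and $(3,6)$.

Put $p:=\dim M_2\geq i$. Lemma \ref{L:cone}(4) gives $c(E)=2(j-2+p)$. Since $E$ is $B_L$-stable, it contains $F_{p,j}$ if $p<j$, and it contains $F_{j,j+1}$ if $p\geq j$. By Lemma \ref{L:cone}(3), no space with $\delta=0$ lies between $C$ and $E$. We now go through the values of $j$.
\begin{itemize}
\item If $j=3$, then $F_{3,4}\not\subseteq E$, so $p=2$. Then $c(E)=6$ is the weight of $(2,1)$.
\item If $j=5$, then $F_{5,6}\not\subseteq E$, so $p$ is $2$, $3$ or $4$. Then $c(E)$ is $10$, $12$ or $14$, which is the weight of $(4,3)$, $(4,3,2)$ or $(4,3,2,1)$ respectively.
\item If $j=6$, then $F_{4,6}\not\subseteq E$, so $p=3$. Then $c(E)=14$ is the weight of $(5,4,3)$.
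\item If $j\geq7$, then $i=2$ and $j$ is odd. If $p\geq3$, the vectors $a_3\wedge a_r$ with $3<r<j$ give $\dim E/(F_{2,j}+H)\geq3$, contradicting \eqref{Eq:spin}. So $p=2$, and $c(E)=2j$ is the weight of $(j-1,j-2)$.
\end{itemize}
In each case the core is the shape of $F_{p,j}\subseteq E$. This completes the proof of Theorem \ref{T:main}.
\end{proof}

\section{The exceptional cominuscule varieties}\label{S:exceptional}

Let $G/P$ be the Cayley plane $E_6/P_1$ or the Freudenthal variety $E_7/P_7$, in Bourbaki's numbering. Then $\mfn$ is a half-spin module of dimension $16$ or the exceptional Jordan algebra of dimension $27$. The closed $L$-orbit $Y\subset\PP(\mfn)$ is $\mathbb S_5$ or the Cayley plane respectively, and $\cQ$ is the space of quadrics containing $Y$ \cite[Section 3]{LM03}. We express the defects in $G/P$ through those in $Y$, so that they follow from Theorem \ref{T:main} in at most two steps.

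For a cominuscule space, $w\mapsto E_w$ is a bijection from $W^P$ onto the set of $B_L$-stable subspaces of $\mfn$ \cite{Pr84}. This gives two constructions.

First, let $[x_0]\in Y$ be the $B_L$-fixed point, and let $D\subset\mfn$ be the affine tangent space of $Y$ at $x_0$. If $0\neq E_w\subseteq D$, then $E_w/\C x_0$ corresponds to a Schubert variety of $Y$, which we denote by $Y_w$.

Second, let $w_L$ be the longest element of the Weyl group of $L$. Define $w^*\in W^P$ by letting $E_{w^*}$ be the sum of the spaces $\mfg_{-w_L\alpha}$, taken over those $\mfg_{-\alpha}\subseteq\mfn$ that do not lie in $E_w$. Note that $\ell(w)+\ell(w^*)=\dim G/P$.

\begin{theorem}\label{T:exceptional}
Let $X_w$ be a Schubert variety in the Cayley plane or the Freudenthal variety.
\begin{enumerate}
\item If $0\neq E_w\subseteq D$, then $\df X_w=\df Y_w+1$.
\item If $0\neq E_{w^*}\subseteq D$, then $\df X_w=\df Y_{w^*}+1$ in the Cayley plane, and $\df X_w=\df Y_{w^*}$ in the Freudenthal variety.
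\item In all other cases $X_w$ is a point, the whole of $G/P$, or a smooth quadric of dimension $8$ in the Cayley plane, and $\df X_w=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The restriction to $D$ of a quadric containing $Y$ has $x_0$ in its kernel. By Proposition \ref{P:hessian}, the forms induced on $D/\C x_0$ make up the second fundamental form of $Y$. This proves (1).

For (2), let $\cQ^*$ be the space of quadrics containing the closed $L$-orbit in $\PP(\mfn^*)$. Identify $\mfn^*$ with the nilradical of $\Lie P$ by the Killing form. The Chevalley involution followed by $w_L$ is an isomorphism $\mfn^*\to\mfn$. It carries $\cQ^*$ to $\cQ$, and the annihilator of $E_w$ to $E_{w^*}$. By \eqref{Eq:inverse}, it remains to identify the inverse of a general $q\in\cQ$.

For the Cayley plane, $q:\mfn\to\mfn^*$ is Clifford multiplication by a general vector of $\C^{10}$. Its inverse is a multiple of Clifford multiplication by the same vector, so it is a general member of $\cQ^*$. Hence $\delta(E_w)=\delta(E_{w^*})$.

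For the Freudenthal variety, $\cQ$ consists of the Hessians of the cubic norm at the points of $\mfn$. Identify $\mfn$ with $\mfn^*$ by the trace form. The Hessian at the unit element and its inverse are
$$q(x,y)=\tr(x)\tr(y)-\tr(xy),\qquad q^{-1}(x,y)=q(x,y)-\tfrac12\tr(x)\tr(y).$$
The unit element lies in the dense $L$-orbit. So the inverse of a general member of $\cQ$ is $q^*-\frac12z^2$, where $q^*\in\cQ^*$ has the general corank on $E_{w^*}$, and $z$ is a linear form with $z(x_0)\neq0$. Since $x_0$ lies in the kernel of $q^*$ on $E_{w^*}$, subtracting $\frac12z^2$ lowers the corank by exactly one. Hence $\delta(E_w)=\delta(E_{w^*})-1$. In both types, (2) now follows from (1).

For (3), the roots $\alpha$ with $\mfg_{-\alpha}\subseteq\mfn$ and $\mfg_{-\alpha}\not\subseteq D$ are those with coefficient $2$ at the node adjacent to the marked node. They have a unique minimal element, namely
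$$\gamma=\alpha_1+\alpha_2+2\alpha_3+2\alpha_4+\alpha_5\quad\text{or}\quad\gamma=\alpha_2+\alpha_3+2\alpha_4+2\alpha_5+2\alpha_6+\alpha_7.$$
Suppose that neither $E_w$ nor $E_{w^*}$ lies in $D$. Then both contain $\mfg_{-\gamma}$. In type $E_7$, the root $\gamma$ restricts to the weight $\omega_6-\omega_1$ of $E_6$. Hence $w_L\gamma=\gamma$, which contradicts the definition of $w^*$. In type $E_6$, the $B_L$-module generated by $\mfg_{-\gamma}$ is the tangent space of the quadric $D_5/P_1$, which has dimension $8$. Since $\ell(w)+\ell(w^*)=16$, the variety $X_w$ is this quadric. The only other cases not covered by (1) and (2) are $E_w=0$ and $E_{w^*}=0$. A point has defect $0$, and the quadric and $G/P$ have defect $0$ by Theorem \ref{T:KM}.
\end{proof}

We have not carried out the corresponding analysis for the non-cominuscule maximal parabolic subgroups of the exceptional groups. By Theorem \ref{T:reduction}, the defects of the finitely many Schubert varieties in those spaces, in their fundamental embeddings, are all that is needed to extend the classification to every semisimple group.

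\end{document}
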